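\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A short proof of first Betti number rigidity]{A short proof of first Betti number rigidity for spaces with nonnegative Ricci curvature}
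\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of A.~Cucinotta, M.~Magnabosco and D.~Semola: if the fundamental group of a complete $n$-manifold with nonnegative Ricci curvature, or of a noncollapsed $\RCD(0,n)$ space, contains $\Z^{n-2}$, then the universal cover splits a factor $\R^{n-2}$. The proof compares two sums of the gradient of a single harmonic function along an orbit, and uses neither blow-downs nor the slicing theorem. It applies to every $\RCD(0,N)$ space with a discrete $\Z^k$-action and volume growth of order at most $k+2$.
\end{abstract}

\maketitle

\section{Introduction}

J.~Cheeger and D.~Gromoll proved in \cite{CG} that if $M$ is a closed manifold with $\Ric\ge0$, then a subgroup $\Z^k<\pi_1(M)$ forces the universal cover to split a factor $\R^k$. For open manifolds this is false: P.~Nabonnand \cite{Nab} and L.~B\'erard-Bergery \cite{BB} found complete $n$-manifolds with $\Ric>0$ and fundamental group $\Z^{n-3}$. In the next rank, $k=n-2$, M.~Anderson obtained the splitting in 1990 for manifolds with bounded sectional curvature \cite{And}. Without a curvature bound, it was proved by G.~Liu in dimension $3$ \cite{Liu}, building on work of R.~Schoen and S.-T.~Yau \cite{SY}, and by H.~Huang and X.-T.~Huang when the universal cover has Euclidean volume growth \cite{HH}. The general case was settled by A.~Cucinotta, M.~Magnabosco and D.~Semola in \cite{CMS}.

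\subsection{Main results}

This note gives a new proof of their rigidity theorem, in both its smooth and its synthetic form.

\begin{theorem}[{\cite[Theorems 1.2 and 3.1]{CMS}}]\label{thm:betti}
Let $n\ge2$, and let $X$ be a complete Riemannian $n$-manifold with $\Ric\ge0$ or, more generally, let $(X,\sd,\haus^n)$ be an $\RCD(0,n)$ space. If $\pi_1(X)$ contains a copy of $\Z^{n-2}$, then the universal cover of $X$ is isomorphic, as a metric measure space, to a product $\R^{n-2}\times Y$.
\end{theorem}

The dimension matters only through the volume growth of the cover, and we prove the following more general statement. Here $\Iso(X)$ is the group of measure-preserving isometries.

\begin{theorem}\label{thm:main}
Let $(X,\sd,\m)$ be an $\RCD(0,N)$ space with $N<\infty$, and let $\Gamma<\Iso(X)$ be a discrete subgroup isomorphic to $\Z^k$. Suppose that for some $p\in X$
\begin{equation}\label{eq:growth}
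\liminf_{R\to\infty}\frac{\m(B_R(p))}{R^{k+2}}<\infty\,.
\end{equation}
Then $X$ is isomorphic, as a metric measure space, to a product $\R^k\times Y$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:main}, Theorem \ref{thm:betti} holds for $\RCD(0,n)$ spaces with any reference measure, not only $\haus^n$. The universal covers of the examples in \cite{Nab,BB} show that $k+2$ cannot be replaced by $k+3$ in \eqref{eq:growth}.
\end{remark}

\begin{remark}
The paper \cite{CMS} also contains a vanishing theorem for the simplicial volume. That result is independent of Theorem \ref{thm:betti} and is not treated here.
\end{remark}

\subsection{Discussion of the key ideas}

The proof in \cite{CMS} has three stages. First, the equivariant blow-downs of the cover are shown to split. This requires a warped product structure theorem for singular spaces and the theory of distributional Ricci curvature. (A related rigidity theorem was obtained independently by D.~Navarro, J.~Pan and X.~Zhu \cite{NPZ}.) Second, a transformation theorem provides harmonic functions of almost linear growth, which are shown to be equivariant and nondegenerate. Third, as in \cite{HH}, the slicing theorem of Cheeger and A.~Naber \cite{CN} transfers the splitting from infinity to finite scales.

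We use none of these tools, and all our limits are limits of functions on one fixed space. It suffices to find a single line when $k\ge1$, so suppose that there is none. For large $R$, we take two balls of radius $R$ centered at orbit points about $4R$ apart, and a harmonic function $u$ interpolating between the values $R$ and $0$ on them. Let $a_\gamma$ be the size of $|\nabla u|$ near the orbit point $\gamma p$. Summing over the orbit points well inside the domain of $u$, we show that for a fixed exponent $\beta<1$
\begin{equation}\label{eq:twosums}
\sum_\gamma a_\gamma\ge cR^k\qquad\text{and}\qquad \sum_\gamma a_\gamma^{\beta}\le C\,\frac{\m(B_{10R}(p))}{R^2}\le C'R^k\,.
\end{equation}
The first bound holds because about $R^{k-1}$ disjoint chains of orbit points join the two balls. The second holds because, in the absence of lines, $|\nabla u|$ cannot be nearly a positive constant on a large ball. Each orbit point therefore contributes at least $ca_\gamma^\beta$ to the energy of $|\nabla u|^{\beta/2}$, and the Bochner inequality bounds this energy.

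Since $\beta<1$, \eqref{eq:twosums} forces $\max_\gamma a_\gamma$ to stay away from zero. Recentering and letting $R\to\infty$, we obtain a nonconstant harmonic function with bounded gradient. As $X/\Gamma$ is parabolic, such a function produces a line.

\begin{remark}
Several ingredients are borrowed. Counting orbit points against volume goes back to J.~Milnor \cite{Mil} and Anderson \cite{And}, and parabolicity under quadratic volume growth to S.-Y.~Cheng and Yau \cite{CY}. Exponents $\beta<1$ are allowed by Yau's refined Kato inequality. Estimates of this kind also enter the proof of the slicing theorem in \cite{CN}, and were extended to $\RCD$ spaces by N.~Gigli and I.~Y.~Violo \cite{GV}. Applying a Liouville theorem on the quotient to the gradient of a harmonic function is how \cite{HH} treats manifolds of linear volume growth; Proposition \ref{prop:line} is a variant which needs no equivariance. The new step is the use of \eqref{eq:twosums} to construct the harmonic function.
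\end{remark}

\section{Preliminaries}

Recall that $\RCD(0,N)$ spaces are proper and geodesic, and that $r^{-N}\m(B_r(x))$ is nonincreasing in $r$ by the Bishop--Gromov inequality. Measures have full support, and $\bar B_r(x):=\{\sd(x,\cdot)\le r\}$. Since $\RCD(0,N)$ implies $\RCD(0,N')$ for $N'\ge N$, we may and do assume $N\ge3$.

\subsection{Discrete abelian actions}

We give $\Iso(X)$ the compact-open topology. By Arzel\`a--Ascoli it is locally compact, and a subgroup $\Gamma$ is discrete if and only if all the sets
\[
\Gamma(R):=\{\gamma\in\Gamma:\sd(p,\gamma p)\le R\}
\]
are finite. Let $\Gamma\cong\Z^k$ be discrete, with $k\ge1$. Its stabilizers are finite, hence trivial. Fix a basis $e_1,\dots,e_k$ and a number $D>\max_i\sd(p,e_ip)$. By the triangle inequality, $\Gamma(R)$ contains all $e_1^{j_1}\cdots e_k^{j_k}$ with $0\le j_i\le R/(kD)$, so
\begin{equation}\label{eq:count}
\#\Gamma(R)\ge\Big(\frac{R}{kD}\Big)^k\,.
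\end{equation}

The next lemma reduces Theorem \ref{thm:main} to finding one line.

\begin{lemma}\label{lem:factor}
Let $X=\R^m\times Y$ be an $\RCD(0,N)$ space, where $Y$ contains no line. If $\Iso(X)$ has a discrete subgroup $\Gamma\cong\Z^k$ with $k>m$, then $\Iso(Y)$ has a discrete subgroup isomorphic to $\Z^{k-m}$.
\end{lemma}

\begin{proof}
Every line of $X$ lies in a slice $\R^m\times\{y\}$. So an isometry permutes the slices and respects the nearest point projections between them. This gives $\Iso(X)=\Iso(\R^m)\times\Iso(Y)$.

Let $G_1$ and $G_2$ be the closures of the projections of $\Gamma$ to the two factors. They are locally compact abelian groups, and they are compactly generated because they have finitely generated dense subgroups. By the structure theorem for such groups \cite[Theorem 9.8]{HR}, $G_i\cong\R^{s_i}\times\Z^{t_i}\times K_i$ with $K_i$ compact. In particular $G_i$ contains a discrete copy of $\Z^{d_i}$, where $d_i:=s_i+t_i$.

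Since $\Gamma$ is discrete and torsion free, dividing by $K_1\times K_2$ embeds it as a discrete subgroup of $\R^{d_1+d_2}$. Hence $k\le d_1+d_2$. On the other hand, an orbit of $\Z^{d_1}$ in $\R^m$ is uniformly separated, so it has $O(R^m)$ points in a ball of radius $R$. By \eqref{eq:count}, $d_1\le m$. Thus $d_2\ge k-m$.
\end{proof}

\subsection{Harmonic functions on \texorpdfstring{$\RCD$}{RCD} spaces}

We list the analytic facts that we use. All of them are classical on manifolds with $\Ric\ge0$.

A function $w\in W^{1,2}_{\loc}(\Omega)$ on an open set $\Omega$ is \emph{subharmonic} if $\int\nabla w\cdot\nabla\eta\di\m\le0$ for all $0\le\eta\in\Lip_c(\Omega)$. It is \emph{superharmonic} if $-w$ is subharmonic, and \emph{harmonic} if both hold. The maximum of two subharmonic functions is subharmonic. If $\Omega$ is bounded and $\m(X\setminus\Omega)>0$, then the Dirichlet problem with Sobolev boundary data is solvable in $\Omega$ and the comparison principle holds; see \cite{Bj}.

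\begin{theorem}[{\cite{Gsplit}, \cite[Lemma 1.21]{ABS}}]\label{thm:split}
Suppose that an $\RCD(0,N)$ space, $1\le N<\infty$, contains a line or carries a harmonic function $u$ with $|\nabla u|=1$ a.e. Then it is isomorphic to $\R\times Y$, where either $Y$ is a point, or $N\ge2$ and $Y$ is an $\RCD(0,N-1)$ space.
\end{theorem}

\begin{theorem}\label{thm:standard}
Let $X$ be a noncompact $\RCD(0,N)$ space. There are $C,s>0$, depending only on $N$, such that the following hold for all balls $B_r=B_r(x)$.
\begin{itemize}
\item[(i)] \emph{Poincar\'e inequality.} If $f\in W^{1,2}(B_{2r})$, then
\[
\int_{B_r}\Big|f-\fint_{B_r}f\di\m\Big|^2\di\m\le Cr^2\int_{B_{2r}}|\nabla f|^2\di\m\,.
\]
\item[(ii)] \emph{Mean value inequality.} If $w\ge0$ is subharmonic on $B_{2r}$, then $\|w\|_{L^\infty(B_r)}\le C\fint_{B_{2r}}w\di\m$.
\item[(iii)] \emph{Weak Harnack inequality.} If $w\ge0$ is superharmonic on $X$, then $\big(\fint_{B_r}w^s\di\m\big)^{1/s}\le C\essinf_{B_r}w$.
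\item[(iv)] \emph{Gradient estimate.} A harmonic function $u$ on $B_{2r}$ is locally Lipschitz, and for $y\in B_r$
\[
\frac{|u(y)-u(x)|}{r}\le\|\nabla u\|_{L^\infty(B_r)}\le \frac Cr\sup_{B_{2r}}|u|\,.
\]
\item[(v)] \emph{Laplacian comparison.} The function $\sd(x,\cdot)^{2-N}$ is subharmonic on $X\setminus\{x\}$.
\end{itemize}
\end{theorem}

Items (i)--(iii) follow from volume doubling and the Poincar\'e inequality of \cite{Raj}; see \cite[Chapters 4 and 8]{Bj}. In (iv), the first inequality is the local Sobolev-to-Lipschitz property \cite[Section 2.2]{GV}, and the second is the Cheng--Yau estimate \cite{Jiang}. Item (v) follows from $\Delta\sd(x,\cdot)^2\le2N$, see \cite[Corollary 5.15]{Gdiff}, by the chain rule.

\begin{lemma}\label{lem:compact}
Let $X$ be a noncompact $\RCD(0,N)$ space, and let $u_i$ be harmonic on $B_{r_i}(p)$, with $r_i\to\infty$. Suppose that $\limsup_i\|\nabla u_i\|_{L^\infty(B_r(p))}<\infty$ for every $r$. Then there is a harmonic function $u$ on $X$ such that, along a subsequence, $|\nabla(u_i-u)|\to0$ in $L^\infty_{\loc}(X)$.
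\end{lemma}

\begin{proof}
By Arzel\`a--Ascoli, a subsequence of $u_i-u_i(p)$ converges locally uniformly. The gradient estimate, applied to differences of its terms, shows that the gradients are Cauchy in $L^\infty_{\loc}$. So the weak equation passes to the limit.
\end{proof}

Fix once and for all an exponent $\beta$ and, for a harmonic function $u$, define $v_u$ as follows:
\[
\frac{N-2}{N-1}<\beta<1\,,\qquad v_u:=|\nabla u|^{\beta/2}\,.
\]
We use the Bochner inequality in the following form.

\begin{theorem}[{\cite[Theorem 3.4]{GV}}]\label{thm:kato}
There is $\kappa=\kappa(\beta,N)>0$ with the following property. If $u$ is harmonic on an open subset $\Omega$ of an $\RCD(0,N)$ space, then $v_u\in W^{1,2}_{\loc}(\Omega)$ and, in the weak sense,
\begin{equation}\label{eq:kato}
\Delta (v_u^2)\ge\kappa\,|\nabla v_u|^2\qquad\text{on }\Omega\,.
\end{equation}
\end{theorem}

\begin{remark}
On a manifold of dimension at most $N$ this is a short computation. Let $f:=|\nabla u|^2+\delta$ with $\delta>0$. As $\Hess u$ is trace free, its eigenvalues satisfy $\lambda^2\le\frac{N-1}{N}|\Hess u|^2$. So Bochner's formula gives
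\[
\Delta f\ge2|\Hess u|^2\ge\frac{N}{2(N-1)}\frac{|\nabla f|^2}{f}\,.
\]
By the chain rule, $\Delta f^{\beta/2}\ge\frac4\beta\big(\beta-\frac{N-2}{N-1}\big)|\nabla f^{\beta/4}|^2$, and one lets $\delta\to0$.
\end{remark}

In particular $v_u^2$ is subharmonic. Testing \eqref{eq:kato} with $\eta^2$, where $0\le\eta\in\Lip_c(\Omega)$, gives $\kappa\int\eta^2|\nabla v_u|^2\di\m\le4\int\eta v_u|\nabla\eta||\nabla v_u|\di\m$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cacc}
\int\eta^2|\nabla v_u|^2\di\m\le\frac{16}{\kappa^2}\int v_u^2\,|\nabla\eta|^2\di\m\,.
\end{equation}

\section{First Betti number rigidity}

Theorem \ref{thm:main} follows from two propositions.

\begin{proposition}\label{prop:exist}
Under the assumptions of Theorem \ref{thm:main}, with $k\ge1$, either $X$ contains a line or it carries a nonconstant harmonic function with bounded gradient.
\end{proposition}

\begin{proposition}\label{prop:line}
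Under the assumptions of Theorem \ref{thm:main}, with $k\ge1$, if $X$ carries a nonconstant harmonic function with bounded gradient, then it contains a line.
\end{proposition}

Section \ref{sec:gap} records what the absence of lines implies for harmonic functions. The propositions are proved in Sections \ref{sec:exist} and \ref{sec:line}, and the theorems in Section \ref{sec:end}.

Until Section \ref{sec:end}, $X$, $\Gamma$ and $p$ are as in Theorem \ref{thm:main} with $k\ge1$. In particular $X$ is noncompact. We write $B_r:=B_r(p)$, and take $e_1,\dots,e_k$ and $D$ as in \eqref{eq:count}. By \eqref{eq:growth} there is a constant $A$ such that
\begin{equation}\label{eq:good}
\m(B_{10R})\le AR^{k+2}
\end{equation}
for arbitrarily large $R$. We call such radii \emph{good}. The letters $c,C$ denote positive constants which may depend on $X$ and on the data just fixed, but never on $R$.

\subsection{Harmonic functions on spaces without lines}\label{sec:gap}

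\begin{lemma}\label{lem:criterion}
Let $u_i$ be harmonic on $B_{r_i}$, with $r_i\to\infty$. If $v_{u_i}\to1$ in $L^2_{\loc}(X)$, then $X$ contains a line.
\end{lemma}

\begin{proof}
The mean value inequality for the subharmonic functions $v_{u_i}^2$ bounds $|\nabla u_i|$ on each fixed ball, uniformly for large $i$. Lemma \ref{lem:compact} gives a harmonic limit $u$ on $X$, and $|\nabla u|=1$ a.e. Now apply Theorem \ref{thm:split}.
\end{proof}

\begin{lemma}\label{lem:gap}
If $X$ contains no line, there is $\rho>2D$ such that every harmonic function $u$ on $B_\rho$ satisfies
\begin{equation}\label{eq:gap}
\|\nabla u\|_{L^\infty(B_D)}^\beta\le\rho\int_{B_\rho}|\nabla v_u|^2\di\m\,.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for each integer $i>2D$ there is a harmonic function $u_i$ on $B_i$ such that $v_i:=v_{u_i}$ satisfies
\[
\|v_i^2\|_{L^\infty(B_D)}>i\int_{B_i}|\nabla v_i|^2\di\m\,.
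\]
Both sides have the same homogeneity in $u_i$, and the left side is positive. So we can multiply $u_i$ by a constant to get $\fint_{B_{2D}}v_i^2\di\m=1$. By the mean value inequality the left side is then bounded, hence $\int_{B_i}|\nabla v_i|^2\di\m\to0$.

Fix $r\ge2D$, and let $c_i\ge0$ be the average of $v_i$ on $B_r$. By the Poincar\'e inequality, $v_i-c_i\to0$ in $L^2(B_r)$. The normalization on $B_{2D}$ forces $c_i\to1$. Thus $v_i\to1$ in $L^2_{\loc}(X)$, and Lemma \ref{lem:criterion} yields a line, a contradiction.
\end{proof}

\subsection{A harmonic function with bounded gradient}\label{sec:exist}

We start with a barrier construction. Set $\eps:=1/(16N)$.

\begin{lemma}\label{lem:barrier}
Let $R>0$ and $q\in X$ satisfy $\sd(p,q)\ge4R$, and let
\[
\Omega:=B_{10R}\setminus\big(\bar B_R(p)\cup\bar B_R(q)\big)\,.
\]
There is a function $u:X\to[0,R]$, harmonic on $\Omega$, such that
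\begin{equation}\label{eq:barrier}
u\ge\tfrac34R\ \text{ on }B_{(1+2\eps)R}(p)\,,\qquad u\le\tfrac14R\ \text{ on }B_{(1+2\eps)R}(q)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(t):=1$ for $t\le1$ and $\psi(t):=\max\{2t^{2-N}-1,0\}$ for $t\ge1$. Then $\psi$ is $2N$-Lipschitz, so $\psi\ge3/4$ on $[0,1+2\eps]$. Since $N\ge3$, it vanishes on $[2,\infty)$. By Laplacian comparison, $b_z:=\psi(\sd(z,\cdot)/R)$ is subharmonic on $\Omega$ for $z\in\{p,q\}$. Also $b_p\le1-b_q$ on $X$, because $B_{2R}(p)$ and $B_{2R}(q)$ are disjoint.

Let $h$ be the harmonic function on $\Omega$ with $h-b_p\in W^{1,2}_0(\Omega)$, and put $h:=b_p$ outside $\Omega$. The comparison principle gives $b_p\le h\le1-b_q$ on $X$. So $u:=Rh$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Assume that $X$ contains no line, and let $\rho$ be given by Lemma \ref{lem:gap}. Let $R\ge8\rho/\eps$ be a good radius. As $\Gamma$ is discrete, there is a least integer $\ell\ge1$ with $\sd(p,e_1^\ell p)\ge4R$. Take $\Omega$ and $u$ from Lemma \ref{lem:barrier} with $q:=e_1^\ell p$, and define
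\[
S:=\{\gamma\in\Gamma:B_{\eps R}(\gamma p)\subset\Omega\}\,,\qquad a_\gamma:=\|\nabla u\|_{L^\infty(B_D(\gamma p))}\quad\text{for }\gamma\in S\,.
\]
The set $S$ is finite. Since $0\le u\le R$, the gradient estimate gives $L=L(N)$ such that
\begin{equation}\label{eq:lip}
|\nabla u|\le L\quad\text{a.e.\ on }B_{\eps R/2}(\gamma p)\,,\quad\text{for every }\gamma\in S\,.
\end{equation}

\medskip
\textbf{Step 1:} We show that
\begin{equation}\label{eq:lower}
\sum_{\gamma\in S}a_\gamma\ge cR^k\,.
\end{equation}

Let $\Sigma$ consist of the elements $e_2^{j_2}\cdots e_k^{j_k}$ with $0\le j_i\le R/(kD)$; for $k=1$ it consists of the identity. Then $\Sigma\subset\Gamma(R)$ and $\#\Sigma\ge(R/(kD))^{k-1}$. Fix $\sigma\in\Sigma$ and consider the chain $x_j:=\sigma e_1^jp$, $0\le j\le\ell$. Because $\Gamma$ is abelian,
\[
\sd(x_j,x_{j+1})<D\le\eps R\,,\qquad \sd(x_j,e_1^jp)=\sd(\sigma p,p)\le R\,.
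\]
Hence $x_0\in\bar B_R(p)$ and $x_\ell\in\bar B_R(q)$. By the minimality of $\ell$, we also have $x_j\in B_{5R}$ for $j<\ell$.

Let $\hat u:=\min\{\max\{u,R/4\},3R/4\}$. By \eqref{eq:barrier}, $\hat u(x_0)-\hat u(x_\ell)=R/2$. We estimate the increments of $\hat u$ along the chain. Let $0\le j<\ell$ and $\gamma:=\sigma e_1^j$.
\begin{itemize}
\item If $\gamma\in S$, then $|\hat u(x_j)-\hat u(x_{j+1})|\le|u(x_j)-u(x_{j+1})|\le Da_\gamma$.
\item If $\gamma\notin S$, then $B_{\eps R}(x_j)$, which lies in $B_{10R}$, meets $\bar B_R(z)$ for some $z\in\{p,q\}$. So $x_j$ and $x_{j+1}$ both lie in $B_{(1+2\eps)R}(z)$, where $\hat u$ is constant by \eqref{eq:barrier}. The increment is zero.
\end{itemize}
Adding up the increments, we find
\[
\frac R2\le D\sum_{0\le j<\ell,\ \sigma e_1^j\in S}a_{\sigma e_1^j}\,.
\]
Different pairs $(\sigma,j)$ give different elements $\sigma e_1^j$ of $\Gamma$. Summing over $\sigma\in\Sigma$ therefore proves \eqref{eq:lower}. In particular, $S$ is not empty.

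\medskip
\textbf{Step 2:} We show that
\begin{equation}\label{eq:upper}
\sum_{\gamma\in S}a_\gamma^\beta\le CR^k\,.
\end{equation}

Let $\eta:X\to[0,1]$ be an $8/(\eps R)$-Lipschitz function which equals $1$ within distance $\eps R/8$ of the finite set $Sp$, and vanishes at distance at least $\eps R/4$ from it. Its support is a compact subset of $\Omega\subset B_{10R}$, on which $v_u^2\le L^\beta$ by \eqref{eq:lip}. Moreover $\eta=1$ on each ball $B_\rho(\gamma p)$ with $\gamma\in S$, and no point lies in more than $\#\Gamma(2\rho)$ of these balls. We apply \eqref{eq:gap} to each $u\circ\gamma$, and then use \eqref{eq:cacc}:
\begin{align*}
\sum_{\gamma\in S}a_\gamma^\beta
&\le\rho\sum_{\gamma\in S}\int_{B_\rho(\gamma p)}|\nabla v_u|^2\di\m
\le\rho\,\#\Gamma(2\rho)\int\eta^2|\nabla v_u|^2\di\m\\
&\le C\int v_u^2\,|\nabla\eta|^2\di\m
\le C\,\frac{\m(B_{10R})}{R^2}\,.
\end{align*}
Since $R$ is good, \eqref{eq:upper} follows.

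\medskip
\textbf{Step 3:} By \eqref{eq:lower} and \eqref{eq:upper},
\[
cR^k\le\sum_{\gamma\in S}a_\gamma\le\Big(\max_{\gamma\in S}a_\gamma\Big)^{1-\beta}\sum_{\gamma\in S}a_\gamma^\beta\le CR^k\Big(\max_{\gamma\in S}a_\gamma\Big)^{1-\beta}\,.
\]
As $\beta<1$, some $\gamma\in S$ has $a_\gamma\ge\delta$, where $\delta:=(c/C)^{1/(1-\beta)}$ does not depend on $R$. The function $u_R:=u\circ\gamma$ is harmonic on $B_{\eps R/2}$, and
\[
\|\nabla u_R\|_{L^\infty(B_{\eps R/2})}\le L\,,\qquad\|\nabla u_R\|_{L^\infty(B_D)}\ge\delta\,.
\]
Let $R\to\infty$ through good radii. Lemma \ref{lem:compact} gives a harmonic function $u_\infty$ on $X$ with $\delta\le\|\nabla u_\infty\|_{L^\infty(X)}\le L$.
\end{proof}

\subsection{From a harmonic function to a line}\label{sec:line}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Normalize the given harmonic function $u$ so that $\|\nabla u\|_{L^\infty(X)}=1$, and set
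\[
w:=\sup_{\gamma\in\Gamma}v_{u\circ\gamma}^2\,.
\]
Then $w$ is $\Gamma$-invariant, $w\ge0$ and $\|w\|_{L^\infty(X)}=1$. It is also subharmonic. Indeed, taking maxima over finite subsets of $\Gamma$, we write $w$ as an increasing limit of subharmonic functions $w_j$ with values in $[0,1]$. Testing with $\eta^2w_j$ gives $\int\eta^2|\nabla w_j|^2\di\m\le4\int|\nabla\eta|^2\di\m$ for all $\eta\in\Lip_c(X)$. So $w_j\to w$ weakly in $W^{1,2}_{\loc}(X)$, and subharmonicity passes to the limit.

\medskip
\textbf{Step 1:} We show that $w=1$ a.e.

The action of $\Gamma$ is free and discrete. Hence the projection $X\to Z:=X/\Gamma$ is a covering and a local isometry onto a proper metric space. Let $\m_Z$ be the measure on $Z$ for which the projection is locally measure preserving. Sobolev calculus being local, $w$ descends to a subharmonic function on $Z$, which we still call $w$.

Let $B^Z_r$ denote the balls around the image of $p$. Each point of $B^Z_{2R}$ has a preimage $x\in B_{2R}$, and then $\gamma x\in B_{3R}$ for all $\gamma\in\Gamma(R)$. Thus $\#\Gamma(R)\,\m_Z(B^Z_{2R})\le\m(B_{3R})$. By \eqref{eq:count} and \eqref{eq:good},
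\[
\m_Z(B^Z_{2R})\le CR^2\qquad\text{for every good }R\,.
\]
For such $R$, let $\eta:Z\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $B^Z_R$ and to $0$ outside $B^Z_{2R}$. Then $\int_Z|\nabla\eta|^2\di\m_Z\le C$. Testing the subharmonicity of $w$ with $\eta^2w$, we get
\[
\int_Z\eta^2|\nabla w|^2\di\m_Z\le2\int_Z\eta|\nabla w||\nabla\eta|\di\m_Z\le C\Big(\int_{Z\setminus B^Z_R}\eta^2|\nabla w|^2\di\m_Z\Big)^{1/2}.
\]
It follows that the left side is at most $C^2$ for every good $R$, so $|\nabla w|\in L^2(Z)$. But then the right side tends to $0$ as $R\to\infty$ through good radii. Hence $|\nabla w|=0$ a.e., and $w$ is constant on $X$ by the Poincar\'e inequality. The constant is $\|w\|_{L^\infty(X)}=1$.

\medskip
\textbf{Step 2:} By Step 1, there are $\gamma_i\in\Gamma$ such that $v_i:=v_{u\circ\gamma_i}$ satisfies $\|v_i^2\|_{L^\infty(B_1)}\to1$. The functions $1-v_i^2$ are nonnegative and superharmonic on $X$. By the weak Harnack inequality, for every $r\ge1$,
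\[
\Big(\fint_{B_r}(1-v_i^2)^s\di\m\Big)^{1/s}\le C\essinf_{B_1}\,(1-v_i^2)\longrightarrow0\,.
\]
Since $0\le v_i\le1$, this implies $v_i\to1$ in $L^2_{\loc}(X)$. By Lemma \ref{lem:criterion}, $X$ contains a line.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:betti}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Theorem \ref{thm:split} repeatedly, write $X=\R^m\times Y$ as a metric measure space, where $Y$ is a point or an $\RCD(0,N)$ space without lines. We may assume $p=(0,y)$.

Suppose that $m<k$. By Lemma \ref{lem:factor}, $\Iso(Y)$ contains a discrete copy of $\Z^{k-m}$; in particular $Y$ is not a point. Since $B_{R/2}(0)\times B_{R/2}(y)\subset B_R(p)$, \eqref{eq:growth} gives
\[
\liminf_{R\to\infty}\frac{\m_Y(B_R(y))}{R^{(k-m)+2}}<\infty\,.
\]
So $Y$ satisfies the assumptions of Theorem \ref{thm:main} with $k-m\ge1$ in place of $k$. By Propositions \ref{prop:exist} and \ref{prop:line}, $Y$ contains a line, a contradiction. Hence $m\ge k$.
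\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The universal cover $\overline X$, with the lifted distance and measure, is an $\RCD(0,n)$ space \cite[Theorem 1.1]{MW}. Its group of deck transformations is $\pi_1(X)$, because $X$ is semi-locally simply connected \cite{Wang}. Deck transformations form a discrete subgroup of $\Iso(\overline X)$, so $\Iso(\overline X)$ contains a discrete copy of $\Z^{n-2}$. By the Bishop--Gromov inequality, $\overline X$ satisfies \eqref{eq:growth} with $k=n-2$. Theorem \ref{thm:main} now gives the splitting.
\end{proof}

\end{document}
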